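# A short proof that SL(2,ℝ)-invariant measures on strata are regular

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avila, Matheus and Yoccoz proved that, for every SL(2,ℝ)-invariant probability measure on a stratum of translation surfaces, the surfaces with two non-parallel saddle connections of length at most $\rho$ have measure $o(\rho^2)$. We give a half-page proof from the same starting point as theirs, the finiteness of the Siegel–Veech mean. The proof cuts a triangle into pieces of equal area and applies dominated convergence.

## 1. Introduction

Let $g,\sigma\ge1$, and let $k_1,\dots,k_\sigma\ge 0$ be integers with sum $2g-2$. Let $\mathcal H$ be the stratum of unit-area translation surfaces with zeros of orders $k_1,\dots,k_\sigma$. Zeros of order $0$ are marked points. Write $G=\mathrm{SL}(2,\mathbb R)$.

**Theorem** (Avila–Matheus–Yoccoz [AMY]). *Let $m$ be any $G$-invariant probability measure on $\mathcal H$, ergodic or not. Let $\mathcal H_{(2)}(\rho)$ be the set of surfaces in $\mathcal H$ with two non-parallel saddle connections of length at most $\rho$. Then*
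$$m\big(\mathcal H_{(2)}(\rho)\big)=o(\rho^2)\qquad\text{as }\rho\to0 .$$

The same statement follows for the whole moduli space in genus $g$, which is a finite union of invariant strata. A cylinder is bounded by saddle connections parallel to it and no longer than its circumference. So the theorem shows that $m$ is *regular* in the sense of Eskin, Kontsevich and Zorich, the hypothesis under which they proved their formula for sums of Lyapunov exponents [EKZ].

### Previous results

For Masur–Veech measures, Masur and Smillie [MS] obtained the bound $O(\rho^4)$. Nguyen [N] obtained it for rank one affine invariant submanifolds. I know of two approaches to general invariant measures.

* The original 25-page paper [AMY], also presented in [Mat], disintegrates $m$ along $G$-orbits and constructs a measure on level sets of the systole. It then differentiates the distribution function of the systole and estimates several exceptional sets orbit by orbit.
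* Dozier [D3] proved a stronger estimate for ergodic $m$. Two non-parallel saddle connections of lengths at most $\epsilon_1,\epsilon_2$ occur with probability $O(\epsilon_1^2\epsilon_2^2)$, with a constant depending on $m$. His proof uses the Eskin–Mirzakhani measure classification, Filip's algebraicity theorem and the multi-scale compactification.

### What is new

The contribution of this note is the proof in Section 2. It gives the theorem of [AMY] in full, including non-ergodic measures and marked points. It uses no disintegration, no computation with Haar measure, no ergodic theorem and no local structure of the stratum. It does not give Dozier's rate.

The subdivision argument is borrowed from the theory of point processes. Dobrushin's lemma says that a simple stationary point process on $\mathbb R$ of finite intensity has two points in $[0,h]$ with probability $o(h)$. Step 2 below adapts the classical proof of that lemma; see Leadbetter [L].

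Counting holonomy vectors in thin triangles is also a familiar device. See Athreya and Chaika [AC], and Fu and Sanchez [FS] for the point process of slopes. To my knowledge, it has not been observed that these ideas prove the regularity theorem.

### The facts we use

For $x\in\mathcal H$, let $V(x)\subset\mathbb R^2\setminus\{0\}$ be the set of holonomy vectors of oriented saddle connections. It has finitely many points in each bounded set, and
$$V(x)=-V(x),\qquad V(\gamma x)=\gamma V(x)\quad(\gamma\in G).$$
For a bounded Borel set $A\subset\mathbb R^2$, put
$$N(x,A)=\#\big(V(x)\cap A\big),\qquad D(x,A)=\#\{\text{lines through }0\text{ that meet }V(x)\cap A\}.$$
Thus $D\le N$. Both are Borel functions of $x$: on Teichmüller space, each of the countably many isotopy classes of arcs is realized by a saddle connection on an open set, where its holonomy is continuous.

Let $B_R$ be the closed disc of radius $R$ about $0$. Then $\mathcal H_{(2)}(\rho)=\{x: D(x,B_\rho)\ge2\}$.

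The one non-trivial input is the finiteness of the mean in the Siegel–Veech formula, due to Veech [V] and Eskin–Masur [EM]:
$$\int_{\mathcal H}N(x,B_R)\,dm(x)<\infty\qquad\text{for all }R>0. \tag{SV}$$
The proof in [AMY] also starts from this fact, through its consequence that the surfaces with *one* saddle connection of length at most $\rho$ have measure $O(\rho^2)$. Remark 1 shows that this consequence alone suffices here too.

Since (SV) is usually stated for ergodic measures and without marked points, the appendix checks that neither restriction is needed.

## 2. Proof of the theorem

By a *triangle* we mean a set
$$T(u,w)=\big\{\,r\big((1-t)u+tw\big)\;:\;0<r\le1,\ 0\le t<1\,\big\},\qquad \det(u,w)>0 .$$
This is the triangle with vertices $0,u,w$, with the side $[0,w]$ removed. Restricting $t$ to the intervals $[\frac{j-1}{n},\frac jn)$ cuts it into $n$ disjoint triangles $T_1,\dots,T_n$ of equal area.

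**Step 1. Only the area matters.** If $T(u,w)$ and $T(u',w')$ have the same area, the linear map sending $u,w$ to $u',w'$ lies in $G$. Since $m$ is invariant and $D(\gamma x,\gamma T)=D(x,T)$, the number
$$p(a)=m\{x: D(x,T)\ge2\}$$
is the same for all triangles $T$ of area $a$. The function $p$ is non-decreasing, because a triangle contains triangles of every smaller area.

**Step 2. $p(a)=o(a)$ as $a\to0$.** Fix a triangle $T$ of area $1$ and cut it into $T_1,\dots,T_n$ as above. Let
$$f_n(x)=\#\{\,j: D(x,T_j)\ge2\,\}.$$
By Step 1, $\int f_n\,dm=n\,p(1/n)$.

For fixed $x$, the parameter $t$ takes finitely many values on $V(x)\cap T$, and non-parallel vectors give different values. Hence $f_n(x)=0$ once $1/n$ is smaller than every gap between these values. Also $f_n(x)\le D(x,T)$, which is integrable by (SV). By dominated convergence,
$$n\,p(1/n)\longrightarrow0 .$$
For $a\le1$, take $n=\lfloor1/a\rfloor$. Then $p(a)/a\le 2n\,p(1/n)$, which tends to $0$ with $a$.

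**Step 3. Three triangles cover a disc.** Circumscribe an equilateral triangle about $B_\rho$ and join its vertices to $0$. This covers $B_\rho\setminus\{0\}$ by three triangles, each of area $\sqrt3\,\rho^2$.

Suppose $v,v'\in V(x)\cap B_\rho$ are not parallel. Two of the four holonomy vectors $\pm v,\pm v'$ lie in the same one of the three triangles. No triangle contains two opposite vectors, so these two are not parallel. Therefore
$$m\big(\mathcal H_{(2)}(\rho)\big)\le 3\,p\big(\sqrt3\,\rho^2\big)=o(\rho^2).\qquad\blacksquare$$

## 3. Two remarks

**Remark 1 (the input of [AMY] suffices).** We used (SV) only to know that $D(\cdot,T)$ is integrable. This already follows from the bound quoted in [AMY, Remark 1.1], namely
$$m\{x: V(x)\cap B_\rho\neq\emptyset\}\le C\rho^2 .$$
Indeed, each piece $T_j$ in Step 2 is $G$-equivalent to $T(\rho e_1,\rho e_2)\subset B_\rho$, where $\rho^2=2/n$. So the number of pieces that meet $V(x)$ has integral at most $2C$. For each $x$, this number equals $D(x,T)$ when $n$ is large. Fatou's lemma gives $\int D(x,T)\,dm\le2C$.

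**Remark 2 (generality).** Section 2 uses nothing about surfaces beyond the listed properties of $V$. It applies to any random symmetric subset of $\mathbb R^2\setminus\{0\}$ whose law is $G$-invariant and which has a finite expected number of points in each disc.

## Appendix. (SV) for non-ergodic measures and marked points

This appendix is not needed by a reader who takes (SV), or the bound in Remark 1, as known, as [AMY] does.

We start from Masur's quadratic upper bound [Mas], in a form whose constant depends only on the stratum. It is the case $I=S^1$ of the theorem "Upper bound" in [D1] (Theorem 1.4 of the arXiv version); see also [D2, Theorem 1.2 and the remark after it]. Its proof follows [EM] and uses neither regularity nor measure classification.

> For each stratum $\mathcal H$ of unit-area surfaces of genus at least $2$ without marked points, there is a constant $C$ such that
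> $$\limsup_{R\to\infty}R^{-2}N(x,B_R)\le C\qquad\text{for every }x\in\mathcal H. \tag{Q}$$

**(Q) also holds with marked points and in genus one.** Let $x\in\mathcal H$. Since $g\ge1$, there is a connected unramified double cover $x'\to x$. The $\sigma$ zeros and marked points of $x$ have $2\sigma$ preimages. This number is even, so there is a double cover $y\to x'$ branched exactly at those preimages.

The pulled-back form on $y$ has two zeros of order $2k_i+1\geq 1$ for each $i$, and no other zeros. So $y$ has area $4$ and lies in a fixed stratum of genus at least $2$ without marked points. Every saddle connection of $x$ lifts to a saddle connection of $y$ with the same holonomy, so $V(x)\subset V(y)$. Applying (Q) to $y$, rescaled to unit area, gives (Q) for $x$ with a constant depending only on $\mathcal H$.

**(Q) implies (SV) for every invariant probability measure.** Let $T\subset B_r$ be a triangle and let $K>0$. Cut the dilate $nT$ into $n^2$ triangles $T_j$ of the same area as $T$. As in Step 1, each $N(\cdot,T_j)$ has the same distribution as $N(\cdot,T)$. Hence
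$$
\begin{aligned}
\int\min\{K,N(x,T)\}\,dm
&=\int\frac1{n^2}\sum_{j=1}^{n^2}\min\{K,N(x,T_j)\}\,dm\\
&\le\int\min\Big\{K,\frac{N(x,B_{nr})}{n^2}\Big\}\,dm .
\end{aligned}
$$
The last integrand is bounded by $K$, and by (Q) its upper limit as $n\to\infty$ is at most $Cr^2$. By the reverse Fatou lemma, the left side is at most $Cr^2$. Letting $K\to\infty$ gives $\int N(x,T)\,dm\le Cr^2$. Three triangles cover $B_R\setminus\{0\}$, so (SV) follows. $\blacksquare$
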